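\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^{*}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\T}{\top}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Bernstein--von Mises Theorem beyond the critical dimension:\\
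a deterministic shift and the sharp condition $pq\ll n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bernstein--von Mises (BvM) Theorem for general, possibly misspecified models
of dimension $p$, in the whole range $p\le cn$. The stochastic part of the log-likelihood
only has to satisfy pointwise moment bounds for two derivatives. For independent
observations, the posterior of a smooth $q$-dimensional target is within order
$\sqrt{q(p+\log n)/n}$ in total variation of the classical BvM law, translated by one
nonrandom vector. In a correctly specified model with a smooth prior, this vector is
sub-Gaussian under the prior, with variance of order $(p+\log n)/n$. So the BvM Theorem
with the efficient centering holds under ``$pq/n$ is small'', outside an exponentially small
set of true parameters. The rate $\sqrt{pq/n}$ is optimal for each $1\le q\le p$, and for
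$p^2\gg n$ no choice of prior removes the exceptional set in general.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F15. Secondary 62F25.

\section{Introduction}

The BvM Theorem makes two claims. The posterior has a Gaussian shape, with the inverse
information matrix as covariance. Its center is the efficient linear statistic built from
the score at the true point. The frequentist use of credible sets needs both claims. This
paper determines how far they remain true when the dimension $p$ grows with the sample
size $n$.

After the work of Ghosal \cite{Gh} on exponential families, Spokoiny \cite{Sp} proved a
finite sample BvM Theorem for general, possibly misspecified models. In the regular i.i.d.\
case its error is $\sqrt{p^3/n}$. Panov and Spokoiny \cite{PS} treated marginal posteriors
under the same restriction. Katsevich \cite{Ka}, building on a log-Sobolev argument from
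\cite{KGB}, reached the error $p/\sqrt n$, up to a model dependent factor, for generalized
linear and multinomial models. For the full posterior this order cannot be improved.

The general results available for $p^2\gg n$ are of another kind. Spokoiny \cite{Sp23}
approximates low dimensional marginals by Gaussian mixtures if $p\ll n$, and in general
needs $p^2\ll n$ to pass to a single Gaussian law. Katsevich and Katsevich \cite{KK}
construct non-Gaussian approximations for $p^{k+1}\ll n^k$ under bounds on $2k+2$
derivatives. Both works concern a fixed posterior, and not the sampling behavior of its
center. Rosa \cite{Ro} bounds the BvM error for a functional by certain differential
quantities and evaluates them in white noise and histogram models. S\'aenz and Sur
\cite{SS} describe marginals in generalized linear models with $p$ proportional to $n$.
There is also a known obstruction: if $p^2\gg n$, a functional with only two bounded
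derivatives may have no uniformly root-$n$ consistent estimator \cite{Ne,KZ}.

We use the set-up of \cite{Sp}. The data $Y$ have law $\P$, and $L(\theta)$ is a (quasi)
log-likelihood on an open convex set $\Theta\subseteq\R^p$. Put
\[
\ts=\operatorname*{argmax}_{\theta\in\Theta}\E L(\theta),\quad
D^2=-\nabla^2\E L(\ts)>0,\quad \xi=D^{-1}\nabla L(\ts),\quad
\breve\theta=\ts+D^{-1}\xi .
\]
For a prior $\Pi$ with density $\pi$, the posterior law of $\vartheta$ has density
proportional to $e^{L}\pi$. The classical BvM law is $\ND(\breve\theta,D^{-2})$. A target is
a smooth map $\varphi:\Theta\to\R^q$; the case $\varphi(\theta)=\theta$ gives the full
posterior. The results are as follows.

\begin{enumerate}
\item Under the local conditions of \cite{Sp}, the error in the Gaussian shape drops from
$\sqrt{p^3/n}$ to $\sqrt{pq/n}$, and the error in the covariance drops to $\sqrt{p/n}$
(Theorem~\ref{T1}).
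\item For independent observations and every true distribution satisfying the conditions,
the classical center is right to the same accuracy, up to a \emph{nonrandom} shift
(Theorem~\ref{T2}).
\item The shift can be as large as $p/\sqrt n$ standard deviations. In a correctly specified
model it is negligible outside a set of exponentially small prior mass
(Theorem~\ref{T3}). At all other points, ordinary credible intervals are asymptotically
valid for $p=o(n)$, with no bias correction and no higher order smoothness.
\item The rate $\sqrt{pq/n}$ is optimal, and the exceptional set cannot be dispensed with
(Theorem~\ref{T4}).
\end{enumerate}

The main contributions are the second and third items. A difficulty common to the first
three is that the conditions of \cite{Sp} control the random Hessian only at each fixed
point. They give no uniform bound on it, so the posterior is not known to be locally
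log-concave. We show that it can be changed on an exponentially small set into a Lipschitz
perturbation of a Gaussian law, with constants free of the dimension.

Section~\ref{Smain} contains the conditions, the results and examples. The proofs are in
Section~\ref{Sproofs}, and the analytic tools are in the Appendix.

\section{Main results}\label{Smain}

Below $\|\cdot\|$ is the Euclidean or operator norm, $\gamma$ is a standard normal vector of
the appropriate dimension, and $\|X\|_{\psi_1}=\inf\{s:\E e^{|X|/s}\le2\}$. The constants
$C,c>0$ may change from line to line. They are absolute, except under condition $(S)$ below,
where they may depend on $K$.

\subsection{Conditions}\label{Scond}

Let $L$, $\E L$ and $\log\pi$ be twice continuously differentiable, with differentiation and
expectation interchangeable. Write $\zeta=L-\E L$ and
$\Theta_0(r)=\{\theta\in\R^p:\|D(\theta-\ts)\|\le r\}$. Fix $x\ge1$ and a radius $r$ with
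$\Theta_0(r)\subset\Theta$. The local conditions are imposed for each
$\theta\in\Theta_0(r)$, all unit vectors $a,a'$ and all $|\lambda|\le r$.
\begin{description}
\item[$(\mathcal L_0)$] $\|D^{-1}\nabla^2\E L(\theta)D^{-1}+I\|\le\delta$.
\item[$(ED_0)$] $\log\E\exp(\lambda a^\T\xi/\fa)\le\lambda^2/2$, where $\fa\ge1$.
\item[$(ED_2)$] $\log\E\exp\{\lambda a^\T D^{-1}\nabla^2\zeta(\theta)D^{-1}a'/\omega\}
\le\lambda^2/2$.
\item[$(\Pi)$] $\|D^{-1}\nabla^2\log\pi(\theta)D^{-1}\|\le\kappa$ and
$\|D^{-1}\nabla\log\pi(\ts)\|\le\kappa r$.
\end{description}
The first three are the local and identifiability conditions of \cite{Sp}, with the constant
$\nu_0$ of that paper absorbed in $\fa$ and $\omega$. The flat prior has $\kappa=0$. The
radius $r$ and the accuracy parameter $\eps$ are any numbers with
\begin{equation}\label{eps}
r^2\ge C_0\fa^2(p+x),\qquad \delta+\omega r+\kappa+e^{-x}\le\eps\le c_0 ,
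\end{equation}
where $C_0$ is a large and $c_0$ a small absolute constant. The global behavior of $L$
enters only through contraction of the posterior.
\begin{description}
\item[$(T)$] With probability at least $1-e^{-x}$, the posterior is proper and
\[
\E\bigl[\|D(\vartheta-\ts)\|^2\,1\{\vartheta\notin\Theta_0(r)\}\,\big|\,Y\bigr]\le e^{-x}.
\]
\end{description}
The next result verifies $(T)$ for concave models and for bounded parameter sets.

\begin{proposition}\label{Ptail}
Suppose the local conditions and \eqref{eps}. Let $\eps\le c\varrho$ and
$\varrho^2r^2\ge C_0\fa^2(p+x)$ for some $\varrho\in(0,1]$. Then $(T)$ holds in either of
two cases.
\begin{enumerate}
\item[(i)] $L+\log\pi$ is concave on $\Theta$ whenever $\|\xi\|\le r$.
\item[(ii)] $\Theta\subseteq\Theta_0(2^Jr)$ for an integer $J\le e^x$. Moreover, $(ED_2)$,
$(\Pi)$ and the bound $2\E\{L(\ts)-L(\theta)\}\ge\varrho\|D(\theta-\ts)\|^2$ hold for all
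$\theta\in\Theta$.
\end{enumerate}
\end{proposition}

The results on the center concern $n$ independent observations with the usual scaling.
\begin{description}
\item[$(S)$] $L=\sum_{i=1}^n\ell_i$, where the $C^2$ function $\ell_i$ depends only on $Y_i$,
and $Y_1,\dots,Y_n$ are independent. For a constant $K\ge1$,
\[
x=p+\log n,\qquad r^2\le Kx,\qquad \eps=K\sqrt{x/n}\le c(K),
\]
with $c(K)$ small enough. Also $\Theta_0(2r)\subset\Theta$, and for
$\theta\in\Theta_0(2r)$ and unit $a,a'$ the terms $\zeta_i=\ell_i-\E\ell_i$ satisfy
\[
\|a^\T D^{-1}\nabla\zeta_i(\ts)\|_{\psi_1}\le K/\sqrt n,\qquad
\|a^\T D^{-1}\nabla^2\zeta_i(\theta)D^{-1}a'\|_{\psi_1}\le K/n .
\]
\end{description}

\begin{remark}
By Bernstein's bound, the last two inequalities give $(ED_0)$ and $(ED_2)$ with
$\fa\asymp1$ and $\omega\asymp n^{-1/2}$. If $D^2\asymp nI$ and $n^{-1}\nabla^2\E L$ is
Lipschitz, then $\delta\lesssim r/\sqrt n$. So $(S)$ describes the regular i.i.d.\ case of
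\cite{Sp}, and it allows any $p\le cn$.
\end{remark}

\subsection{The shape of the posterior}

For a $C^1$ target $\varphi:\Theta\to\R^q$ with $\nabla\varphi(\ts)$ of rank $q$, define
\[
S^2=\nabla\varphi(\ts)D^{-2}\nabla\varphi(\ts)^\T,\qquad
\breve\varphi=\varphi(\ts)+\nabla\varphi(\ts)(\breve\theta-\ts),\qquad
\bar\varphi=\E[\varphi(\vartheta)\,|\,Y].
\]
Its classical BvM law is $\ND(\breve\varphi,S^2)$. We call the target \emph{regular} if
\begin{equation}\label{reg}
\|S^{-1}\{\nabla\varphi(\theta)-\nabla\varphi(\ts)\}D^{-1}\|
\le\eps\,\|D(\theta-\ts)\|/r,\qquad\theta\in\Theta .
\end{equation}
Linear targets are regular. Under $(S)$ with $D^2\asymp nI$ and $S^2\asymp I/n$, condition
\eqref{reg} asks only for a Lipschitz gradient. For $m\in\R^q$ put
\[
\DD(m)=\sup_A\bigl|\P\bigl(S^{-1}\{\varphi(\vartheta)-m\}\in A\,\big|\,Y\bigr)
-\P(\gamma\in A)\bigr| ,
\]
where $A$ runs over the Borel subsets of $\R^q$.

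\begin{theorem}\label{T1}
Suppose the local conditions, \eqref{eps} and $(T)$. On an event $\Omega$ of probability at
least $1-2e^{-x}$, the following holds for all regular targets simultaneously. First,
\begin{equation}\label{mom}
\|S^{-1}(\bar\varphi-\breve\varphi)\|\le C\eps r,\qquad
\|I-D\Cov(\vartheta\,|\,Y)D\|\le C\eps .
\end{equation}
Next, let $m=m(Y)$ satisfy $\|S^{-1}(m-\bar\varphi)\|\le\eps\sqrt s$, and put $d=q+s$. Then
\begin{equation}\label{tv}
\DD(m)\le C\eps\sqrt d .
\end{equation}
If also $\eps\sqrt d\le c$, then for $1\le t\le x$, $\Delta=C\eps\sqrt{t(d+t)}$ and every
Borel set $A$,
\begin{equation}\label{rel}
e^{-\Delta}\P(\gamma\in A)-Ce^{-t}\le
\P\bigl(S^{-1}\{\varphi(\vartheta)-m\}\in A\,\big|\,Y\bigr)
\le e^{\Delta}\P(\gamma\in A)+Ce^{-t}.
\end{equation}
\end{theorem}

\begin{remark}
Let $\varphi(\theta)=\theta$, $m=\breve\theta$ and $r^2\asymp p+x$. In the BvM Theorem of
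\cite{Sp}, the squared error of the mean, the error of the covariance and the exponent
$\Delta$ are all of order $\eps r^2$. Here they are of order $\eps^2r^2$, $\eps$ and
$\eps r\sqrt t$. We do not revisit the bound of \cite{Sp} on the moment generating function.
\end{remark}

\subsection{The center of the posterior}

For the classical center, \eqref{mom} and \eqref{tv} give only
$\DD(\breve\varphi)\le C\eps r$. This is of order $p/\sqrt n$ even for $q=1$. It turns out
that the part of the centering error which exceeds $\eps\sqrt q$ is not random.

\begin{theorem}\label{T2}
Suppose the conditions of Theorem~\ref{T1} and $(S)$. For every regular target there is a
nonrandom $\beta\in\R^q$ with $\|S^{-1}\beta\|\le C\eps r$ such that, for each unit
$a\in\R^q$ and $t\ge1$,
\begin{equation}\label{conc}
\P\bigl(\Omega\cap\{|a^\T S^{-1}(\bar\varphi-\breve\varphi-\beta)|>C\eps\sqrt t\}\bigr)
\le e^{-t}.
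\end{equation}
With probability at least $1-e^{-t}-2e^{-x}$,
\begin{equation}\label{main2}
\DD(\breve\varphi+\beta)\le C\sqrt{(p+\log n)(q+t)/n}\,.
\end{equation}
There is one vector $\beta_0\in\R^p$ such that $\beta=M\beta_0$ for all linear targets
$\varphi(\theta)=M\theta$.
\end{theorem}

Misspecification is allowed here. For linear targets, the failure of the classical statement
in the range $n^{1/2}\ll p\ll n/q$ is thus due to a single direction: the statement holds
whenever $M\beta_0=0$.

Now let the model be correct, so that $e^{L(\theta)}$ is the density of $\P_\theta$. An index
$\theta$ marks the objects defined for $\P=\P_\theta$ and $\ts=\theta$. We need the conditions
uniformly on a Borel set $\Theta^\circ\subseteq\Theta$.
\begin{description}
\item[$(U)$] The conditions of Theorem~\ref{T2} and \eqref{reg} hold at each
$\theta\in\Theta^\circ$ with the same $K$ and $r$. On $\Theta^\circ$, the eigenvalues of
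$D_\theta^2/n$ and of $\nabla\varphi\nabla\varphi^\T$ lie in $[1/K,K]$, and the maps
$D_\theta^2/n$ and $\nabla\varphi$ are $K$-Lipschitz in the operator norm. The prior is the
normalized restriction to $\Theta$ of a positive $C^2$ probability density $\pi_0$ on $\R^p$
with $\int_\Theta\pi_0\ge1/2$ and $-\nabla^2\log\pi_0\le KxI$.
\end{description}
A typical prior is $\ND(0,I/p)$, with $\Theta^\circ$ a ball of fixed radius. The uniform prior
on a ball does not satisfy $(U)$ for large $p$. It fixes $\|\theta\|$ up to $O(1/p)$, which is
more precise than the data when $p^2\gg n$.

\begin{theorem}\label{T3}
Let the model be correct and suppose $(U)$. For each unit $a\in\R^q$ and $t\ge1$,
\begin{equation}\label{subg}
\Pi\bigl(\theta\in\Theta^\circ:\sqrt n\,|a^\T\beta_\theta|>C\eps\sqrt t\bigr)\le e^{-t}.
\end{equation}
Consequently, for all $\theta\in\Theta^\circ$ outside a set of prior mass at most $e^{-t}$,
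\begin{equation}\label{main3}
\P_\theta\Bigl(\DD_\theta(\breve\varphi_\theta)\le C\sqrt{(p+\log n)(q+t)/n}\Bigr)
\ge1-e^{-t}-2e^{-x}.
\end{equation}
\end{theorem}

Suppose that $pq/n\to0$. Since $q\le p$, also $q\log n/n\to0$. Take any $t_n\to\infty$ with
$t_n=o\{n/(p+\log n)\}$. Then the BvM Theorem with the efficient center and covariance holds
uniformly on $\Theta^\circ$ outside a set of prior mass at most $e^{-t_n}$.

\subsection{Consequences for credible sets}

\begin{corollary}\label{Cor}
(i) Suppose the conditions of Theorem~\ref{T3} with $q=1$, and the information identity
$\Var_\theta\nabla L(\theta)=D_\theta^2$. For all $\theta\in\Theta^\circ$ outside a set of
prior mass at most $e^{-t}$, the coverage of each equal-tailed credible interval for
$\varphi(\theta)$ differs from its nominal level by at most $C(\eps\sqrt t+e^{-t})$.

(ii) Under the conditions of Theorem~\ref{T2}, with probability at least $1-2/n$, all
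coordinate rectangles $A\subseteq\R^p$ satisfy
\[
\bigl|\P(\vartheta-\breve\theta-\beta_0\in A\,|\,Y)-\P(D^{-1}\gamma\in A)\bigr|
\le C\eps\log n .
\]
Under the conditions of Theorem~\ref{T3}, one can omit $\beta_0$ for all
$\theta\in\Theta^\circ$ outside a set of prior mass at most $1/n$.
\end{corollary}

The second part treats all $p$ coordinates jointly under ``$p\log^2n/n$ is small''.

\subsection{Critical dimension. Examples}

Consider first logistic regression with design $X_i\sim\ND(0,I_p)$ and prior $\ND(0,I/p)$.
The log-posterior is concave. The score and the Hessian of one observation are bounded
multiples of $X_i$ and $X_iX_i^\T$, which gives the moment bounds in $(S)$. The information
matrix of one observation is Lipschitz, and it is bounded above and below on
$\Theta^\circ=\{1/2\le\|\theta\|\le2\}$. The complement of this set has prior mass at most
$2e^{-cp}$. Hence Theorem~\ref{T3} applies for $p\le cn$, for instance to any $q$ coordinates
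or to $\varphi(\theta)=\|\theta\|^2$.

The next result shows that the theorems above are sharp. All three models in it are i.i.d.\
and correctly specified, and the constant $K$ is absolute.

\begin{theorem}\label{T4}
Let $C\log n\le p\le cn$, $1\le q\le p$ and $\varphi(\theta)=(\theta_1,\dots,\theta_q)$. Put
$\tau=\min\{1,\sqrt{pq/n}\}$.
\begin{enumerate}
\item[(a)] There is a model satisfying the conditions of Theorem~\ref{T2} with the flat
prior, in which $\inf_m\DD(m)\ge c\tau$ with probability at least $1-e^{-p/2}$.
\item[(b)] Consider linear regression with standard normal design and errors, and
$\Pi=\ND(0,I/p)$. It satisfies $(U)$ on each ball of fixed radius. Every data dependent
probability measure $M_Y$ on $\R^q$ obeys
\[
\int\P_\theta\bigl\{\TV\bigl(M_Y,\ND(\breve\varphi_\theta,S_\theta^2)\bigr)\ge c\tau\bigr\}
\,\Pi(d\theta)\ge c .
\]
\item[(c)] There is a model satisfying $(U)$ in which every estimator $\hat\theta_1$ obeys
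\[
\sup_{\theta\in\Theta^\circ}
\P_\theta\bigl(\sqrt n\,|\hat\theta_1-\theta_1|\ge cp/\sqrt n\bigr)\ge1/64 .
\]
\end{enumerate}
\end{theorem}

By (a), no other center improves \eqref{tv} or \eqref{main2}. By (b), no other prior or
procedure improves the rate in \eqref{main3}. If $\DD_\theta(\breve\varphi_\theta)\to0$
uniformly on $\Theta^\circ$, then the posterior median of $\theta_1$ is uniformly root-$n$
consistent. So (c) excludes this, for every prior, once $p^2/n\to\infty$.

\begin{remark}
The dependence on $t$ in \eqref{main3} is also of the right order. Let
$Y_i\sim\ND(\theta,I)$, $\Pi=\ND(0,I/p)$ and $\varphi(\theta)=\theta_1$. Then
$\bar\varphi-\breve\varphi=-p\breve\varphi/(n+p)$ with $\breve\varphi\sim\ND(\theta_1,1/n)$.
The set $\{\theta_1\ge\sqrt{t/p}\}$ has prior mass at least $e^{-Ct}$. On it,
$\sqrt n|\bar\varphi-\breve\varphi|\ge\frac12\sqrt{pt/n}$ with probability at least $1/2$.
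\end{remark}

\section{Auxiliary results and proofs}\label{Sproofs}

We use the coordinate $u=D(\theta-\ts)$ and write $B=\{\|u\|\le r\}$. Unless stated otherwise,
functions and derivatives are taken in $u$. For $F=L+\log\pi$ define $h$ by
\[
F(u)-F(0)=\eta^\T u-\|u\|^2/2+h(u),\qquad \eta=\nabla F(0).
\]
Then $\|\eta-\xi\|\le\kappa r$, $h(0)=0$, $\nabla h(0)=0$, and
$\|\nabla^2h\|\le\delta+\kappa+\|\nabla^2\zeta\|$ on $B$. Let $\nu$ be the probability measure
on $B$ with density proportional to $e^F$. We write $\nu(g)=\int g\,d\nu$.

For a regular target put $f(u)=S^{-1}\{\varphi(\theta)-\varphi(\ts)\}$ and $Q=\nabla f(0)$.
Then $QQ^\T=I_q$ and $S^{-1}\{\breve\varphi-\varphi(\ts)\}=Q\xi$. Let $\bar f$ be the posterior
mean of $f$. With $u_B$ the nearest point to $u$ in $B$, set
$\tilde f(u)=Qu+f(u_B)-Qu_B$. By \eqref{reg}, the map $\tilde f(u)-Qu$ is $\eps$-Lipschitz on
$\R^p$ and bounded by $\eps r$. Also $\tilde f=f$ on $B$ and $\|\tilde f(u)\|\le2\|u\|$.

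\subsection{Regularization of the local posterior}

Put $k=r^2\ge2p$. For a bounded convex set $\KK$ of volume $|\KK|>0$ define
\begin{equation}\label{NK}
N_\KK(g)=\Bigl(\frac1{|\KK|}\int_\KK\|\nabla^2g(u)\|^k\,du\Bigr)^{1/k}.
\end{equation}
If $\log\E e^{\pm rX}\le r^2/2$, then $\E|X|^k\le2r^k$, because $y^k\le(r/e)^ke^{ry}$ for
$y\ge0$. The norm of a symmetric matrix is at most twice the largest absolute value of its
quadratic form on a $1/4$-net of the sphere with at most $9^p$ points. So $(ED_2)$ gives
$\E\|\nabla^2\zeta(u)\|^k\le2\cdot9^p(2\omega r)^k\le(9\omega r)^k$. By Fubini's theorem and
Markov's inequality, if $(ED_2)$ holds on $\KK$, then
\begin{equation}\label{Nz}
\P\{N_\KK(\zeta)>25\omega r\}\le e^{-r^2}.
\end{equation}
In the same way, $(ED_0)$ and a $1/2$-net give
\begin{equation}\label{xi}
\P(\|\xi\|>z)\le5^p\exp\{-z^2/(8\fa^2)\},\qquad 0<z\le r .
\end{equation}
By \eqref{eps}, the event $\Omega_0=\{N_B(\zeta)\le25\omega r,\ \|\xi\|\le r/8\}$ therefore has
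probability at least $1-e^{-20x}$.

\begin{proposition}\label{Pkey}
Suppose the local conditions and \eqref{eps}. For each sample in $\Omega_0$ there are a Borel
set $E\subseteq B$ and a probability measure $\tilde\nu\propto e^{\tilde F}$ on $\R^p$, with
$\tilde F\in C^1$, having the following properties.
\begin{enumerate}
\item[(i)] $\nabla\tilde F=\nabla F$ on $E$, and $u+\nabla\tilde F(u)$ is $C\eps$-Lipschitz.
Hence $\tilde f+Q\nabla\tilde F$ is $C\eps$-Lipschitz for every regular target.
\item[(ii)] $\tilde\nu$ is the law of $T(\gamma)$, where $T(u)-u$ is $C\eps$-Lipschitz. The
mean $\tilde m$ of $\tilde\nu$ satisfies $\|\tilde m-\xi\|\le C\eps r$.
\item[(iii)] $\nu(E^c)+\tilde\nu(E^c)+\int(r^2+\|u\|^2)\,d|\nu-\tilde\nu|\le e^{-20x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\Omega_0$ we have $N_B(h)\le25\eps$. Lemma~\ref{Llusin}(a) gives
\begin{equation}\label{gradh}
\|\nabla h(u)\|\le200\eps r,\qquad u\in B .
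\end{equation}
Take $E$ and $\tilde h$ from Lemma~\ref{Llusin}(b), and put
$\tilde F(u)=\eta^\T u-\|u\|^2/2+\tilde h(u)$. This gives (i), and Lemma~\ref{Lcaf} gives the
map $T$. It is $2$-Lipschitz because $\eps\le c_0$.

Since $E$ is not empty, \eqref{gradh} implies $\|\nabla\tilde h(u)\|\le C\eps(r+\|u\|)$ on
$\R^p$. The identity $\tilde\nu(\nabla\tilde F)=0$ reads
$\tilde m=\eta+\tilde\nu(\nabla\tilde h)$. The Gaussian Poincar\'e inequality gives
$\tilde\nu(\|u\|)\le\|\tilde m\|+2\sqrt p$. Hence
$\|\tilde m-\eta\|\le C\eps(r+\|\tilde m\|)$, and (ii) follows. In particular
$\tilde\nu(\|u\|)\le r/2$, and Gaussian concentration yields
\begin{equation}\label{tnu}
\tilde\nu(\|u\|>r/2+y)\le e^{-y^2/8},\qquad y>0 .
\end{equation}

Each of $F$ and $\tilde F$ oscillates by at most $2r^2$ on $B$. As
$|B\setminus E|\le e^{-3r^2}|B|$, both measures give mass at most $e^{-r^2}$ to $B\setminus E$.
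On $E$ they are proportional, so $|\nu-\tilde\nu|(E)\le\nu(E^c)+\tilde\nu(E^c)$. Together with
\eqref{tnu}, this bounds the left side of (iii) by $Cr^2e^{-r^2/32}\le e^{-20x}$.
\end{proof}

\subsection{Proof of Proposition~\ref{Ptail}}

By \eqref{xi}, we may work on $\Omega_0\cap\{\|\xi\|\le\varrho r/8\}$, at the cost of
probability $2e^{-20x}$. There $\|\eta\|\le\varrho r/4$. We claim that
\begin{equation}\label{lin}
F(u)-F(0)\le-\varrho r\|u\|/8\qquad\text{for }\|u\|\ge r .
\end{equation}
In case (i), this holds for $\|u\|=r$ by \eqref{gradh}, and it extends by concavity. In case
(ii), apply \eqref{Nz} and Lemma~\ref{Llusin}(a) to the convex sets
$\Theta\cap\Theta_0(2^jr)$, $1\le j\le J$. Outside a further event of probability $Je^{-r^2}$,
we get $|\zeta(u)-\zeta(0)-\xi^\T u|\le C\eps\|u\|^2$ for $\|u\|\ge r$. Therefore
$F(u)-F(0)\le\varrho r\|u\|/4-(\varrho/2-C\eps)\|u\|^2$, which gives \eqref{lin}.

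Put $\alpha=\varrho r/16\ge2\sqrt p$, and let $v_p$ be the volume of the unit ball. By
\eqref{lin},
\[
\int_{B^c}\|u\|^2e^{F(u)-F(0)}du\le e^{-\alpha r}\int_{\R^p}\|u\|^2e^{-\alpha\|u\|}du
=e^{-\alpha r}v_p\,p\,(p+1)!\,\alpha^{-p-2}.
\]
Jensen's inequality on the centered ball of radius $\sqrt p$ and \eqref{gradh} give
\[
\int_Be^{F(u)-F(0)}du\ge v_p\,p^{p/2}\exp(-p/2-200\eps r\sqrt p).
\]
The ratio is at most $\frac{p+1}4(\sqrt e/2)^pe^{-\alpha r/2}\le e^{-\varrho r^2/32}\le e^{-x}$.
\qed

\subsection{Proof of Theorem~\ref{T1}}

Let $\Omega$ be the intersection of $\Omega_0$ with the event in $(T)$, and let $\nu_Y$ be the
posterior law of $u$. On $\Omega$ we have $\nu_Y(B^c)\le e^{-x}/r^2$. Also
$\|f(u)\|\le2\|u\|^2$ outside $B$, by \eqref{reg}. So $(T)$ and Proposition~\ref{Pkey}(iii) give
\begin{equation}\label{close}
\int(r^2+\|u\|^2)\,d|\nu_Y-\tilde\nu|\le5e^{-x},\qquad
\|\bar f-\nu(f)\|+\|\bar f-\tilde\nu(\tilde f)\|\le Ce^{-x}\le C\eps .
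\end{equation}
Since $\|\tilde\nu(\tilde f)-Q\tilde m\|\le\eps r$, the first bound in \eqref{mom} follows from
Proposition~\ref{Pkey}(ii). For unit $a$, the Poincar\'e inequality gives
$\Var\{a^\T(T(\gamma)-\gamma)\}\le C\eps^2$, so $|\Var\{a^\T T(\gamma)\}-1|\le C\eps$. By
\eqref{close}, the second moments of $\nu_Y$ and $\tilde\nu$ differ by $O(\eps)$, and their
means differ by $O(\eps/r)$. As $\|\tilde m\|\le r$, the second bound in \eqref{mom} follows.

By \eqref{close}, the posterior law of $S^{-1}\{\varphi(\vartheta)-m\}$ is within $Ce^{-x}$ in
total variation of the law of $Q\gamma+R(\gamma)$, where
\begin{equation}\label{R}
R(u)=\tilde f(T(u))-Qu-S^{-1}\{m-\varphi(\ts)\}.
\end{equation}
This map is $C\eps$-Lipschitz, and its Gaussian mean is $S^{-1}(\bar\varphi-m)+O(\eps)$. If
$\eps\sqrt d\le c$, Lemma~\ref{Lpert} gives \eqref{tv} and \eqref{rel}. Otherwise \eqref{tv} is
trivial. \qed

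\subsection{Proof of Theorem~\ref{T2}}

Define $Z=\nu(f)-Q\xi$ for every sample, and put $\beta=S\,\E Z$. For a linear target this is
$M\beta_0$ with $\beta_0=D^{-1}\E\{\nu(u)-\xi\}$. On $\Omega_0$, Proposition~\ref{Pkey} gives
$\|Z\|\le C\eps r$. Always $\|Z\|\le2r+\|\xi\|$, and $\E\|\xi\|^2\le\fa^2p\le r^2$. By the
Cauchy--Schwarz inequality, $\|\E Z\|\le C\eps r+Cre^{-10x}\le C\eps r$.

Fix a unit $a\in\R^q$, and put $y=a^\T\tilde f$ and $z=Q^\T a$. We show that one observation
changes $a^\T Z$ only by $O(\eps/\sqrt n)$. Leave-one-out arguments are familiar in high
dimensional regression; see \cite{LBE,Lo,SS}.

\medskip\noindent\emph{Step 1. Removing one observation.}
The process $L-\zeta_i$ does not depend on $Y_i$ and has the same expectation as $L$. By
Jensen's inequality it satisfies $(ED_0)$ and $(ED_2)$ with the same constants. Let $\nu_i$,
$Z_i$ and $\Omega_i$ be the analogues of $\nu$, $Z$ and $\Omega_0$ for this process.

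Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
Put $g(u)=\chi(\|u\|/r)\{\zeta_i(u)-\zeta_i(0)\}$. Integrating the bounds of $(S)$ along
segments, we obtain for each fixed $u$ and each fixed unit $v$
\begin{equation}\label{g}
\begin{gathered}
\|g(u)\|_{\psi_1}\le C\eps\le1/4,\qquad \|v^\T\nabla g(u)\|_{\psi_1}\le C/\sqrt n,\\
\|v^\T\{\nabla g(u)-\nabla g(0)\}\|_{\psi_1}\le C\eps/\sqrt n\quad\text{if }u\in B .
\end{gathered}
\end{equation}
Since $\nu\propto e^g\nu_i$,
\begin{equation}\label{Di}
\Delta_i:=a^\T(Z-Z_i)=\frac{\nu_i(ye^g)}{\nu_i(e^g)}-\nu_i(y)-z^\T\nabla g(0).
\end{equation}
In particular $\E\Delta_i^2\le Cr^2$.

In the rest of this step and in Steps 2 and 3, fix the observations other than $Y_i$ in the
event $\Omega_i$. Let $\E_i$ and $\P_i$ refer to $Y_i$ alone. Let $\tilde\nu,\tilde F,T$ be given
by Proposition~\ref{Pkey} for $\nu_i$; they do not depend on $Y_i$. Let $\tilde\Delta$ be the
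right side of \eqref{Di} with $\tilde\nu$ in place of $\nu_i$. We have
\[
\frac{\tilde\nu(ye^g)}{\tilde\nu(e^g)}-\nu(y)
=\frac{(\tilde\nu-\nu_i)\bigl(\{y-\nu(y)\}e^g\bigr)}{\tilde\nu(e^g)} .
\]
Here $|y(u)-\nu(y)|\le2\|u\|+2r$ and $1/\tilde\nu(e^g)\le\tilde\nu(e^{-g})$. By \eqref{g},
$\E_ie^{2g(u)-2g(u')}\le2$ for all $u,u'$. So Fubini's theorem and
Proposition~\ref{Pkey}(iii) give
\begin{equation}\label{repl}
\E_i|\Delta_i-\tilde\Delta|\le Ce^{-20x}.
\end{equation}

\medskip\noindent\emph{Step 2. A representation of $\tilde\Delta$.}
Write $y=-z^\T\nabla\tilde F+y_1$. The function $y_1$ is $C\eps$-Lipschitz by
Proposition~\ref{Pkey}(i). Integration by parts gives
$\Cov_{\tilde\nu}(-z^\T\nabla\tilde F,e^g)=\tilde\nu(e^gz^\T\nabla g)$.

For $y_1$ we use the Gaussian covariance identity for Lipschitz functions,
\[
\Cov\{g_1(\gamma),g_2(\gamma)\}=\E\,\nabla g_1(\gamma_s)^\T\nabla g_2(\gamma),\qquad
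\gamma_s=s\gamma+\sqrt{1-s^2}\,\gamma',
\]
where $\gamma'$ is a copy of $\gamma$, $s$ is uniform on $[0,1]$, and all three are independent.
Apply it with $g_1=y_1\circ T$ and $g_2=e^g\circ T$. Put $U=T(\gamma)$ and
$w=\nabla T(\gamma)\nabla g_1(\gamma_s)$, and let $\E^\circ$ be the expectation over $(U,w)$.
Then $\|w\|\le C\eps$ and $\Cov_{\tilde\nu}(y_1,e^g)=\E^\circ e^{g(U)}w^\T\nabla g(U)$.
Therefore
\begin{equation}\label{H}
\tilde\Delta=\frac{\E^\circ e^{g(U)}H}{\E^\circ e^{g(U)}},\qquad
H=z^\T\{\nabla g(U)-\nabla g(0)\}+w^\T\nabla g(U).
\end{equation}
The law of $(U,w)$ does not depend on $Y_i$. This lets us use the one-dimensional bounds
\eqref{g} and avoid the norm $\|\nabla g\|$, which can be larger by a factor $\sqrt p$.

\medskip\noindent\emph{Step 3. The tail of $\Delta_i$.}
Split $\tilde\Delta=\Delta'+\Delta''$ by replacing $H$ in \eqref{H} with $H'=H\,1\{U\in B\}$
and with $H-H'$. By Jensen's inequality, Fubini's theorem, the Cauchy--Schwarz inequality and
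\eqref{g}, we have $\E_i|\Delta''|\le C\tilde\nu(B^c)\le Ce^{-20x}$.

By \eqref{g}, there is $\sigma=C\eps/\sqrt n\ge e^{-x}$ such that $\|H'\|_{\psi_1}\le\sigma/4$
for each fixed value of $(U,w)$. Jensen's inequality, applied to the tilted measure in
\eqref{H} and then to its normalizing constant, gives
\[
e^{2|\Delta'|/\sigma}\le\E^\circ e^{g(U)+2|H'|/\sigma}\;\E^\circ e^{-g(U)}
\le\bigl(\E^\circ e^{|g(U)|+2|H'|/\sigma}\bigr)^2 .
\]
Take square roots and then apply $\E_i$. The Cauchy--Schwarz inequality yields
$\E_ie^{|\Delta'|/\sigma}\le2$. Together with \eqref{repl} and Markov's inequality, this shows
that on $\Omega_i$
\begin{equation}\label{tailD}
\P_i\{|\Delta_i|>\sigma(t+1)\}\le2e^{-t}+Ce^{-19x},\qquad t\ge0 .
\end{equation}

\medskip\noindent\emph{Step 4. Summation.}
Let $\Delta_i^*=\Delta_i$ on $\Omega_i\cap\{|\Delta_i|\le\sigma(19x+1)\}$, and $\Delta_i^*=0$
elsewhere. By \eqref{tailD}, $\E_ie^{|\Delta_i^*|/(C\sigma)}\le2$ for all values of the other
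observations. Also $\P(\Delta_i^*\ne\Delta_i)\le Ce^{-19x}$, whence
$\E|\Delta_i-\Delta_i^*|\le Cre^{-9x}$.

Let $\mathcal F_i$ be generated by $Y_1,\dots,Y_i$. Since $Z_i$ does not depend on $Y_i$,
\[
a^\T(Z-\E Z)=\sum_{i=1}^n
\bigl\{\E(\Delta_i\,|\,\mathcal F_i)-\E(\Delta_i\,|\,\mathcal F_{i-1})\bigr\}.
\]
Let $Z^*$ be the same sum with $\Delta_i^*$ in place of $\Delta_i$. The two sums differ in
$L^1$ by at most $Cnre^{-9x}\le C\eps e^{-x}$. The terms of $Z^*$ are martingale differences,
and their conditional $\psi_1$-norms are at most $C\sigma$ by Jensen's inequality. Thus
$\E e^{\lambda Z^*}\le e^{C\lambda^2\eps^2}$ for $|\lambda|\le c\sqrt n/\eps$. With
$\lambda=\pm c\sqrt t/\eps$ and $1\le t\le x\le n$ we obtain
\[
\P\{|a^\T(Z-\E Z)|>C\eps\sqrt t\}\le Ce^{-t}.
\]
On $\Omega$ we have $S^{-1}(\bar\varphi-\breve\varphi)=Z+O(\eps)$ by \eqref{close}. This proves
\eqref{conc} with $Ce^{-t}$ on the right for $t\le x$. For $t>x$ the event in \eqref{conc} is
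empty if $C$ is large, by \eqref{mom} and $r^2\le Kx$. Rescaling $t$ removes the factor $C$.

Finally, apply \eqref{conc} with $t+2q$ in place of $t$ on a $1/2$-net of the unit sphere in
$\R^q$ with at most $5^q$ points. It gives
$\|S^{-1}(\bar\varphi-\breve\varphi-\beta)\|\le C\eps\sqrt{q+t}$ on $\Omega$, outside an event of
probability $e^{-t}$. Now \eqref{tv} yields \eqref{main2}. \qed

\subsection{Proof of Theorem~\ref{T3}}

We use Doob's device \cite{Do}: under the joint law $\Pi(d\theta)\P_\theta(dY)$, the true
parameter is a draw from the posterior. The function $W$ below combines a one-step estimator
with a prior-weighted divergence, and this combination appears in the Stein bound of Rosa
\cite{Ro}. Here we show that it concentrates under the posterior at the scale $\eps$.

Fix a unit $a\in\R^q$. In the original coordinates put
\[
v(\theta)=\sqrt n\,D_\theta^{-2}\nabla\varphi(\theta)^\T a,\qquad\theta\in\Theta^\circ .
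\]
By $(U)$, its norm and its Lipschitz constant are at most $C/\sqrt n$. Kirszbraun's theorem,
followed by projection on a ball, extends $v$ to $\R^p$ with the same bounds. For almost all
$\theta\in\Theta$ define
\[
V(\theta)=\dv v+v^\T\nabla\log\pi,\qquad
W(\theta,Y)=\sqrt n\,a^\T\{\varphi(\theta)-\bar\varphi\}+v^\T\nabla L+V(\theta).
\]
By the definition of $\breve\varphi_\theta$,
\begin{equation}\label{WV}
\sqrt n\,a^\T(\breve\varphi_\theta-\bar\varphi)=W(\theta,Y)-V(\theta),\qquad
\theta\in\Theta^\circ .
\end{equation}
Let $1\le t\le x$.

\medskip\noindent\emph{The term $V$.}
Apply Lemma~\ref{Ldiv} to $\pi_0$, with $b=Kx$ and rank bound $p$. Since $\pi\le2\pi_0$, it gives
$\int e^{\lambda V}d\Pi\le2e^{C\lambda^2\eps^2}$ for $|\lambda|\le c\sqrt n$. The choice
$\lambda=\pm c\sqrt t/\eps$ yields
\begin{equation}\label{Vt}
\Pi(|V|>C\eps\sqrt t)\le Ce^{-t}.
\end{equation}

\medskip\noindent\emph{The term $W$.}
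Suppose that $Y\in\Omega_{\theta_0}$ for at least one $\theta_0\in\Theta^\circ$. We claim that
\begin{equation}\label{Wt}
\P\bigl(|W(\vartheta,Y)|>C\eps\sqrt t\,\big|\,Y\bigr)\le Ce^{-t}.
\end{equation}
Use the coordinate $u$ and Proposition~\ref{Pkey} at the point $\theta_0$. Put
$w(u)=D_{\theta_0}v(\theta)$ and $a_0=\sqrt n\,S_{\theta_0}a$. Then $\|a_0\|\le C$,
$w(0)=Q^\T a_0$, and
\[
W=a_0^\T(f-\bar f)+\dv w+w^\T\nabla F .
\]
The field $\tilde w(u)=w(u_B)-w(0)$ has Lipschitz constant at most $C/\sqrt n$ and norm at most
$Cr/\sqrt n\le C\eps$. Almost everywhere on $E$ we have $W=W_1+W_2$, where
\[
W_1=a_0^\T(\tilde f+Q\nabla\tilde F-\bar f),\qquad
W_2=\dv\tilde w+\tilde w^\T\nabla\tilde F .
\]
The function $W_1$ is $C\eps$-Lipschitz. Its mean under $\tilde\nu$ is $O(\eps)$, by
\eqref{close} and $\tilde\nu(\nabla\tilde F)=0$. Gaussian concentration for $W_1\circ T$ gives
$\tilde\nu(|W_1|>C\eps\sqrt t)\le2e^{-t}$. Lemma~\ref{Ldiv} with $b=2$ gives
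$\tilde\nu(e^{\lambda W_2})\le e^{C\lambda^2\eps^2}$ for $|\lambda|\le c\sqrt n$, and so the
same tail bound holds for $W_2$. Now \eqref{Wt} follows from \eqref{close} and
Proposition~\ref{Pkey}(iii).

\medskip\noindent\emph{Conclusion.}
Under the joint law, consider the event that $\theta\in\Theta^\circ$, $Y\in\Omega_\theta$ and
$|W(\theta,Y)|>C\eps\sqrt t$. Its conditional probability given $Y$ is zero if no point
$\theta_0$ as above exists. Otherwise it is bounded by \eqref{Wt}. With \eqref{WV} and
\eqref{Vt}, we get
\begin{equation}\label{joint}
\int_{\Theta^\circ}\P_\theta\bigl(\Omega_\theta\cap
\{\sqrt n\,|a^\T(\bar\varphi-\breve\varphi_\theta)|>C_1\eps\sqrt t\}\bigr)\,\Pi(d\theta)
\le Ce^{-t}.
\end{equation}
By \eqref{conc} with $t=2$, the event
$\Omega_\theta\cap\{\sqrt n|a^\T(\bar\varphi-\breve\varphi_\theta-\beta_\theta)|\le C_2\eps\}$
has $\P_\theta$-probability at least $1/2$. So the integrand in \eqref{joint} is at least $1/2$
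whenever $\sqrt n|a^\T\beta_\theta|>(C_1+C_2)\eps\sqrt t$. This gives \eqref{subg} with $Ce^{-t}$
on the right for $t\le x$. For $t>x$ the set is empty, since
$\sqrt n\|\beta_\theta\|\le C\eps\sqrt x$. Rescaling $t$ proves \eqref{subg}.

A net argument as before gives $\|S_\theta^{-1}\beta_\theta\|\le C\eps\sqrt{q+t}$ outside a set
of prior mass $e^{-t}$. Since
$\DD(\breve\varphi)\le\DD(\breve\varphi+\beta)+\|S^{-1}\beta\|$, the bound \eqref{main3} follows
from \eqref{main2}. \qed

\subsection{Proof of Corollary~\ref{Cor}}

(i) At the point $\varphi(\theta)$, the posterior distribution function of the target and its
left limit are both within $\DD_\theta(\breve\varphi_\theta)$ of $\Phi(-Q\xi)$, where $\Phi$ is
the standard normal distribution function. The variable $Q\xi$ has unit variance. It is a sum of
$n$ independent centered terms with $\psi_1$-norms at most $K/\sqrt n$. The Berry--Esseen theorem
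and \eqref{main3} give the claim.

(ii) Take $\varphi(\theta)=\theta$ and $m=\breve\theta+\beta_0$ in \eqref{R}. Let
$a_j=D^{-1}e_j/\|D^{-1}e_j\|$, where $e_j$ are the basis vectors. By \eqref{conc} with
$t=2\log n$, the following holds with probability at least $1-2/n$: the event $\Omega$ occurs,
and the Gaussian means of all $a_j^\T R$ are $O(\eps\sqrt{\log n})$. By Gaussian concentration,
$\max_j|a_j^\T R(\gamma)|\le C\eps\sqrt{\log n}$ then holds outside a set of Gaussian measure
$1/n$. It remains to apply Nazarov's inequality \cite{CCK} to the vectors $\pm a_j$. It states
that for unit vectors $b_1,\dots,b_N$, real $y_j$ and $s>0$,
\[
\P(b_j^\T\gamma\le y_j+s\ \ \forall j)-\P(b_j^\T\gamma\le y_j\ \ \forall j)
\le s\bigl(\sqrt{2\log N}+2\bigr).
\]
Under $(U)$, the bound \eqref{subg} gives $\max_j|a_j^\T D\beta_0|\le C\eps\sqrt{\log n}$ outside
a set of prior mass $1/n$. The same argument then applies with $m=\breve\theta$. \qed

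\subsection{Proof of Theorem~\ref{T4}}

Let $\chi$ be the cutoff function used above.

\medskip\noindent(a) Put $\alpha=\sqrt{p/n}$ and
$G(u)=(1+\alpha)u-\alpha\chi(8\|u\|^2/p)u$. Let
$Y_i\sim\ND(n^{-1/2}G(\sqrt n\theta),I)$, with $\Theta=\R^p$ and $\ts=0$. Then $D^2=nI$, $\xi$ is
standard normal, and $L=\xi^\T G(u)-\|G(u)\|^2/2$ up to a constant. We have
$\|\nabla G-I\|\le C\alpha$. The bilinear map $\nabla^2G$ has norm at most $C/\sqrt n$ and
vanishes outside $B_1=\{\|u\|^2\le p/4\}$. This gives the local conditions and $(S)$. It also
shows that $L$ is concave if $\|\xi\|\le r$, so $(T)$ holds.

Let $\|\xi\|\le2\sqrt p$, which has probability at least $1-e^{-p/2}$. Put
$\mu=\ND(\xi/(1+\alpha),(1+\alpha)^{-2}I)$. The posterior of $u$ has an unnormalized density with
respect to $\mu$ which equals one outside $B_1$ and is at most $e^{C\alpha p}$ on $B_1$. By
Anderson's inequality, $\mu(B_1)\le\P(\chi^2_p\le p/2)\le e^{-p/16}$. Hence the posterior is
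within $2e^{-p/32}$ of $\mu$ in total variation.

The centered normal laws on $\R^q$ with covariances $I$ and $(1+\alpha)^{-2}I$ are at distance at
least $c\min(1,\alpha\sqrt q)=c\tau$; see \cite[Theorem 1.1]{DMR}. With arbitrary means the
distance is at least half as large, as one sees by passing to the difference of two independent
copies. Finally, $2e^{-p/32}$ is negligible compared with $\tau$, because $p\ge C\log n$.

\medskip\noindent(b) Let $y_i=X_i^\T\theta+e_i$ and $\hat\Sigma=n^{-1}\sum_iX_iX_i^\T$. Here
$D^2=nI$, $\delta=0$, and the log-posterior is concave. The moment bounds in $(S)$ concern
products of two normal variables, so $(U)$ holds. Also
$\breve\theta_\theta=(I-\hat\Sigma)\theta+n^{-1}\sum_iX_iy_i$.

Let $Y$ have its marginal law, and let $\theta,\theta'$ be independent posterior draws. Given $Y$,
the vector $\Lambda=\sqrt n(\breve\varphi_\theta-\breve\varphi_{\theta'})$ is centered normal with
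covariance
\[
2Q(I-\hat\Sigma)(\hat\Sigma+pI/n)^{-1}(I-\hat\Sigma)Q^\T .
\]
Its trace is at least $2X/(\|\hat\Sigma\|+1)$, where $X$ is the squared Frobenius norm of
$Q(I-\hat\Sigma)$. The variable $X$ is a nonnegative Gaussian polynomial of degree four with mean
$q(p+1)/n$. Hypercontractivity and the Paley--Zygmund inequality give $\P(X\ge\E X/2)\ge c$.
Since $\E\|\hat\Sigma\|\le C$, the trace exceeds $cpq/n$ with probability at least $c$. A second
use of the Paley--Zygmund inequality gives $\P(\|\Lambda\|^2\ge cpq/n)\ge c$.

On this event the laws $\ND(\breve\varphi_\theta,I/n)$ and $\ND(\breve\varphi_{\theta'},I/n)$ are
at distance at least $c\tau$. So $M_Y$ is at distance at least $c\tau/2$ from one of them. Each of
the pairs $(\theta,Y)$ and $(\theta',Y)$ has the law $\Pi(d\theta)\P_\theta(dY)$, and the claim
follows.

\medskip\noindent(c) We adapt the coding argument used for smooth functionals in \cite{Ne,KZ}.
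Let $N=p-1$. By the Varshamov--Gilbert bound, there is $\mathcal C\subset\{\pm1\}^N$ with
$\log|\mathcal C|\ge N/8$ and pairwise Hamming distances at least $N/4$. Put
$w_\sigma=\sigma/(4\sqrt n)$ for $\sigma\in\mathcal C$, and $\rho^2=N/(64n)$. The points
$w_\sigma$ are $2\rho$-separated. So the functions
\[
b_j(w)=\rho^2\sum_{\sigma\in\mathcal C}\sigma_j\,\chi(2\|w-w_\sigma\|/\rho),\qquad j\le N,
\]
satisfy $\|\nabla b_j\|\le C\rho$ and $\|\nabla^2b_j\|\le C$.

In the $j$th model, $\theta=(\theta_1,w)$ and $Y_i\sim\ND(\mu_j(\theta),I)$ with
$\mu_j(\theta)=(\theta_1-b_j(w),w)$. Let $\Theta$ and $\Theta^\circ$ be the centered balls of radii
$1$ and $1/2$, and let $\pi_0$ be the density of $\ND(0,I/(16p))$. Up to terms free of $\theta$, we
have $\E L(\theta)=-n\|\mu_j(\theta)-\mu_j(\ts)\|^2/2$ and
$\zeta_i(\theta)=(Y_i-\E Y_i)^\T\mu_j(\theta)$. Since $\|\nabla\mu_j-I\|\le C\rho$ and
$\|\nabla^2\mu_j\|\le C$, condition $(U)$ holds, with $(T)$ given by
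Proposition~\ref{Ptail}(ii) for $\varrho=1/2$.

At the point $(\rho^2\sigma_j,w_\sigma)\in\Theta^\circ$, the mean of the data is $(0,w_\sigma)$,
whatever $j$ is. Suppose that each of the $N$ models had an estimator of $\theta_1$ whose error is
less than $\rho^2$ with probability above $63/64$, at all these points. The signs of these
estimators would estimate $\sigma$ with expected Hamming error below $N/64$. The nearest codeword
would then equal $\sigma$ with probability at least $7/8$. But the Kullback--Leibler divergence of
each data law from the one with mean zero is $N/32$. Fano's inequality bounds the average success
probability by $(N/32+\log2)/(N/8)\le1/2$, a contradiction. So one of the $N$ models has the
stated property. \qed

\appendix

\section{Approximation by functions with a Lipschitz gradient}

The next lemma follows the classical maximal function method for Lusin-type approximation; see
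\cite{Liu}. Its constants are free of the dimension because the exponent in \eqref{NK} satisfies
$k\ge2p$. We use the extension theorem of Wells \cite{We}; see also \cite[Theorem 3.4]{ALM}.
Let $h:E\to\R$ and $G:E\to\R^p$ satisfy, for all $u,v\in E\subseteq\R^p$,
\begin{equation}\label{wells}
h(v)\le h(u)+\tfrac12\{G(u)+G(v)\}^\T(v-u)+\tfrac M4\|u-v\|^2-\tfrac1{4M}\|G(u)-G(v)\|^2 .
\end{equation}
Then $h$ has a $C^1$ extension to $\R^p$ whose gradient is $M$-Lipschitz and equals $G$ on $E$.

\begin{lemma}\label{Llusin}
Let $k\ge2p$ and let $h$ be of class $C^2$.

(a) For $u,v$ in a bounded convex set $\KK$ of positive volume,
$\|\nabla h(u)-\nabla h(v)\|\le4\diam(\KK)N_\KK(h)$.

(b) Let $B$ be a closed ball and $N_B(h)\le\alpha$, where $\alpha>0$. There are a Borel set
$E\subseteq B$ with $|B\setminus E|\le e^{-3k}|B|$ and a function $\tilde h$ on $\R^p$ with a
$C\alpha$-Lipschitz gradient, such that $\tilde h=h$ and $\nabla\tilde h=\nabla h$ on $E$.
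\end{lemma}

\begin{proof}
(a) Let $X$ be uniform on $\KK$. The point $u+s(X-u)$ lies in $\KK$ and has density at most
$s^{-p}/|\KK|$. By H\"older's inequality,
\[
\E\|\nabla h(X)-\nabla h(u)\|\le\diam(\KK)N_\KK(h)\int_0^1s^{-p/k}ds\le2\diam(\KK)N_\KK(h).
\]
Add the same bound for $v$.

(b) Let $E$ be the set of points of $B$ at which the centered Hardy--Littlewood maximal function
of $\|\nabla^2h\|^k1_B$ is at most $(35\alpha)^k$. The weak type inequality gives
$|B\setminus E|\le3^p35^{-k}|B|\le e^{-3k}|B|$.

Take $u\in E$ and $v\in B$ with $\rho=\|u-v\|>0$. Let $\KK$ be the intersection of $B$ with the
closed ball of radius $\rho$ around $u$. It contains the image of $B$ under the homothety with
center $u$ and ratio $\rho/\diam(B)$, which is a ball of radius $\rho/2$. Hence
$N_\KK(h)\le2^{p/k}\,35\alpha\le50\alpha$. By (a), $\|\nabla h(v)-\nabla h(u)\|\le M_0\rho$ with
$M_0=400\alpha$. As this holds for all $v\in B$, integration along the segment gives
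$|h(v)-h(u)-\nabla h(u)^\T(v-u)|\le M_0\rho^2/2$. For $u,v\in E$, using this bound in both
directions yields
\[
h(v)-h(u)-\tfrac12\{\nabla h(u)+\nabla h(v)\}^\T(v-u)\le M_0\rho^2/2 .
\]
So \eqref{wells} holds with $G=\nabla h$ and $M=3M_0$.
\end{proof}

\begin{lemma}\label{Lcaf}
Let $\mu\propto\exp\{\eta^\T u-\|u\|^2/2+\tilde h(u)\}$ on $\R^p$, where $\nabla\tilde h$ is
$\alpha$-Lipschitz and $\alpha\le1/2$. Then $\mu$ is the law of $T(\gamma)$ for a map $T$ such that
$T(u)-u$ is $\alpha$-Lipschitz.
\end{lemma}

\begin{proof}
Caffarelli's theorem \cite{Ca} (see also \cite{CP}) states that the Brenier map from a smooth
density $e^{-V}$ to a smooth density $e^{-W}$ is $\sqrt{b/a}$-Lipschitz if $\nabla^2V\le bI$ and
$\nabla^2W\ge aI>0$. For smooth $\tilde h$, apply it to the Brenier map $T$ from $\ND(0,I)$ to
$\mu$ and to its inverse. The matrix $\nabla T$ is symmetric and nonnegative, so its eigenvalues
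lie in $[(1+\alpha)^{-1/2},(1-\alpha)^{-1/2}]\subset[1-\alpha,1+\alpha]$. In general, mollify
$\tilde h$. The resulting measures converge to $\mu$. The maps are equi-Lipschitz and, by
tightness, bounded at the origin. A locally uniform limit of a subsequence has the required
properties.
\end{proof}

\section{Some inequalities for Lipschitz vector fields}

\begin{lemma}\label{Ldiv}
Let $e^{-V}$ be a probability density on $\R^p$, with $V\in C^1$ and
$V(u+z)\le V(u)+z^\T\nabla V(u)+b\|z\|^2/2$ for all $u,z$. Let $v:\R^p\to\R^p$ be $l$-Lipschitz,
with $\nabla v$ of rank at most $j$. Then for $|\lambda|l\le1/2$
\[
\int\exp\bigl\{\lambda(\dv v-v^\T\nabla V)-\lambda^2(b\|v\|^2/2+jl^2)\bigr\}e^{-V}du\le1 .
\]
\end{lemma}

\begin{proof}
The map $u+\lambda v(u)$ is a bi-Lipschitz bijection of $\R^p$. Therefore
$\int e^{-V(u+\lambda v)}\det(I+\lambda\nabla v)\,du=1$. If $A$ has rank at most $j$ and
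$\|A\|\le1/2$, then
\begin{equation}\label{det}
|\log\det(I+A)-\tr A|\le\sum_{i\ge2}j\|A\|^i/i\le j\|A\|^2 .
\end{equation}
Insert this bound and the bound on $V$.
\end{proof}

\begin{lemma}\label{Lpert}
Let $QQ^\T=I_q$, and let $R:\R^p\to\R^q$ be $l$-Lipschitz with $\|\E R(\gamma)\|\le l\sqrt d$,
where $d\ge q$ and $l\sqrt d\le1/15$. Put $X=Q\gamma+R(\gamma)$. Then the law of $X$ is within
$Cl\sqrt d$ of $\ND(0,I_q)$ in total variation. Moreover, for $t\ge1$,
$\Delta=Cl\sqrt{t(d+t)}$ and every Borel set $A$,
\[
e^{-\Delta}\P(Q\gamma\in A)-e^{-t}\le\P(X\in A)\le e^{\Delta}\P(Q\gamma\in A)+e^{-t}.
\]
\end{lemma}

\begin{proof}
Put $v=Q^\T R$ and $J(u)=\exp(-u^\T v-\|v\|^2/2)\det(I+\nabla v)$. The change of variables
$u\mapsto u+v(u)$ gives
\begin{equation}\label{J}
\P(Q\gamma\in A)=\E\,J(\gamma)1\{X\in A\}.
\end{equation}
Let $\Gamma=\dv v-u^\T v$ and $W=\|R\|^2/2+ql^2$. By \eqref{det}, $|\log J-\Gamma|\le W$. So for
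$1\le|\lambda|\le1/(5l)$ we have $J^\lambda\le e^{\lambda\Gamma-2\lambda^2W}e^{3\lambda^2W}$. The
Cauchy--Schwarz inequality and Lemma~\ref{Ldiv}, applied with $2\lambda$, give
$\E J^\lambda\le(\E e^{6\lambda^2W})^{1/2}$.

By the Poincar\'e inequality, $\E\|R\|^2\le2l^2d$. Hence $\|R\|^2\le4l^2d+2V_0^2$, where
$V_0=\|R\|-\E\|R\|$ is sub-Gaussian with variance parameter $l^2$. Since
$\E e^{6\lambda^2V_0^2}\le(1-12\lambda^2l^2)^{-1/2}$, we conclude that
\[
\E J^\lambda\le\exp(C\lambda^2l^2d),\qquad 1\le|\lambda|\le1/(5l).
\]
As $\E J=1$, the case $\lambda=2$ gives $\E|J-1|\le Cl\sqrt d$. With \eqref{J}, this is the first
claim.

Now take $\lambda=(10l)^{-1}\sqrt{t/(d+t)}$. Then $\lambda\ge1$, $\lambda+1\le1/(5l)$ and
$\lambda^2l^2d\le t$. If the constant in $\Delta$ is large enough, Markov's inequality gives
\[
\P(J<e^{-\Delta})+\E\,J1\{J>e^{\Delta}\}
\le e^{-\lambda\Delta}(\E J^{-\lambda}+\E J^{\lambda+1})\le e^{-t}.
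\]
Both remaining inequalities follow from \eqref{J}.
\end{proof}

\end{document}
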